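\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\now}{\mathrm{now}}

\title{Particle Cosmology Behind the Hadron Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The late arrival of particle cosmology is often attributed to the \emph{hadron barrier}: until the mid-1970s the equation of state above $10^{12}$\,K was unknown. I determine what this ignorance costs in the calculation of a thermal relic. For any annihilation cross section, and among all equilibrium equations of state above the barrier, the limiting-temperature Universe of Hagedorn leaves the fewest relics. Its abundance is an elementary function, and the same floor holds when decaying matter produces entropy. For $s$-wave and $p$-wave annihilation I find the exact range of possible abundances. In the Lee--Weinberg model the critical neutrino mass lies between 1.2 and 2\,GeV whatever the equation of state, while the abundance of a 10\,GeV neutrino is uncertain by more than 37 orders of magnitude. The results apply at any temperature where knowledge of the plasma ends, and they give optimal lower bounds on freeze-in.
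}

\begin{document}
\maketitle

\section{A wall on the particle cosmology frontier}\label{sec:intro}

\begin{flushright}
\emph{Before I built a wall I'd ask to know\\ What I was walling in or walling out}\\
Robert Frost, \emph{Mending Wall}
\end{flushright}

In his history of particle cosmology, Kolb \cite{Kolb} asks why the field came together at the 1984 conference \emph{Inner Space/Outer Space} and not ten years before. He concludes that such a meeting was not feasible in 1974 and was improbable until close to 1984. His principal physical reason is the hadron barrier. Weinberg's 1972 textbook \cite{Weinberg} offered two pictures of matter above $10^{12}$\,K. One was a gas of elementary particles that could be made arbitrarily hot. In the other, which followed Hagedorn \cite{Hagedorn,HuangWeinberg}, added energy makes heavier hadrons and the temperature approaches a limit. Asymptotic freedom was brought to bear on the choice only in 1975 \cite{CollinsPerry}. Turner \cite{Turner} gives the barrier a similar role.

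This explanation contains a claim about physics, and the claim can be tested. If the equation of state above some temperature is unknown, which predictions are lost? I will answer this for a stable particle made and destroyed in pairs, the prototype of cold dark matter.

The rate equation for such a particle goes back to Zel'dovich \cite{Zeldovich} and Chiu \cite{Chiu} in the mid-1960s. In 1977 Lee and Weinberg \cite{LW}, among others (see \cite{Kolb}), applied it to heavy neutrinos. Hindmarsh and Philipsen \cite{HP}, Drees, Hajkarim, and Schmitz \cite{DHS}, and Saikawa and Shirai \cite{SS} later computed how particular equations of state change the answer. Giudice, Kolb, and Riotto \cite{GKR} studied low reheating temperatures. Drees, Iminniyaz, and Kakizaki \cite{DIK} varied the initial temperature and the expansion rate, and further families of histories have been treated recently \cite{Deka,CJS}.

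The usual history-independent lower bound is obtained by starting with no relics at the lowest temperature of interest, as in the irreducible axion background of Langhoff, Outmezguine, and Rodd \cite{LOR}. The work closest to mine is by Cosme, Costa, and Lebedev \cite{CCL}. They found reheating models with a stage of constant temperature, calculated the freeze-in yield of that stage, and included annihilation numerically. To my knowledge, it has not been shown that such a stage is extremal, nor has the range over all equations of state been found. The strategy of extremizing over unknown matter beyond a matching point is borrowed from the 1974 neutron-star mass bound of Rhoades and Ruffini \cite{RR}.

The new results are:
\begin{enumerate}[noitemsep]
\item An optimal lower bound on the relic density, in closed form, for every cross section and every equilibrium equation of state. It extends to histories with entropy production (Theorem \ref{thm:floor}).
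\item A necessary and sufficient condition on the cross section for a hotter equation of state always to leave more relics (Theorem \ref{thm:order}), and the exact range of abundances under that condition (Theorem \ref{thm:range}).
\item A criterion for a prediction to be independent of the barrier (Corollary \ref{cor:memory}), with its application to the heavy neutrino.
\end{enumerate}

\section{Energy density as a clock: Surveying unknown territory}\label{sec:setup}

Temperature is a poor clock behind the barrier, because it may stand still. Energy density is a good one. In a flat expanding Universe
\begin{equation}
H^2=\frac{8\pi\rho}{3M^2},\qquad \dot\rho=-3H(\rho+p),
\end{equation}
where $M=1.221\times10^{19}$\,GeV and I take $\rho+p>0$. Two universes compared at equal $\rho$ expand at the same rate. I use $\xi=-\rho$, which increases with time.

A subscript $b$ denotes a value at the barrier temperature $T_b$, and $w=p_b/\rho_b$ is assumed to lie in $(0,1]$. The rules are as follows.

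\begin{enumerate}
\item The relic has mass $m$, $g$ spin states, no asymmetry, and a negligible effect on the plasma. Its number density obeys the standard equation
\begin{equation}\label{eq:boltz}
\dot n+3Hn=\gamma-\sigma n^2,\qquad \gamma=\sigma n_\eq^2 .
\end{equation}
Here $\sigma(T)>0$ is the thermal average of cross section times velocity, and $n_\eq=gm^2TK_2(m/T)/2\pi^2$ increases with $T$.

\item Below the barrier the history is known and conserves entropy. The yield is $Y=n/s$, where $s$ is the entropy density.

\item Above the barrier, a \emph{history} is a pair of piecewise continuous functions $T(\rho)\ge T_b$ and $p(\rho)$ on an interval $\rho_b\le\rho\le\rho_i$.

\item An \emph{equilibrium history} is one in which all the energy is in a single plasma with no chemical potentials. Then
\begin{equation}\label{eq:thermo}
s(\rho)=s_b+\int_{\rho_b}^{\rho}\frac{d\rho'}{T(\rho')},\qquad \rho+p=Ts .
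\end{equation}
The function $T(\rho)$ is the equation of state. It may describe quarks, resonances, or any number of equilibrium phase transitions.
\end{enumerate}

One property of the production rate will be needed. In terms of the annihilation cross section $\sigma_{\rm ann}$ at center-of-mass energy $E$, the thermal average of Gondolo and Gelmini \cite{GG} gives
\begin{equation}\label{eq:GG}
\gamma(T)=\frac{g^2T}{16\pi^4}\int_{2m}^\infty dE\,E^2(E^2-4m^2)\,\sigma_{\rm ann}(E)\,K_1(E/T).
\end{equation}
Since $K_1$ is a decreasing function,
\begin{equation}\label{eq:mono}
\gamma(T)/T\ \text{ is nondecreasing in } T
\end{equation}
for every cross section, resonances and thresholds included. The same is true in the model with constant $\sigma$. If the dense medium modifies the rate, \eqref{eq:mono} should be read as a hypothesis.

I will repeatedly use the comparison principle for scalar differential equations. Suppose $y'=F(\xi,y)$ and $v'\le F(\xi,v)$, with $F$ quadratic in its second argument. Then $(y-v)'\ge k(\xi)(y-v)$ for a locally bounded function $k$, so $y\ge v$ at the start implies $y\ge v$ afterward. In particular, the yield today is a continuous increasing function of the yield at the barrier. It is therefore enough to find the range of $Y(\rho_b)$.

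\section{The Hagedorn Universe: The lower edge of the territory}\label{sec:floor}

The coldest equation of state allowed by the rules has $T(\rho)=T_b$ at all higher densities, so that $p=p_b$. I will call it the \emph{Hagedorn history}. It is the limiting-temperature picture with the limit reached at the barrier itself. Define
\begin{equation}
h=\tfrac32H,\qquad \omega=\sqrt w\,h_b,\qquad \kappa=\sigma_b\,n_\eq(T_b),\qquad q^2=\kappa^2-\omega^2 .
\end{equation}
For imaginary $q$, the expression $q\coth q\tau$ means $|q|\cot|q|\tau$, and for $q=0$ it means $1/\tau$.

\begin{theorem}\label{thm:floor}
Suppose a history satisfies
\begin{equation}\label{eq:cond}
\rho+p\le\frac{\gamma(T)}{\gamma_b}\,(\rho+p_b)\qquad\text{for }\rho_b\le\rho\le\rho_i .
\end{equation}
Every equilibrium history does. Then for any initial density $n(\rho_i)\ge0$,
\begin{equation}\label{eq:finite}
\sigma_b\,n(\rho_b)\ge\frac{q^2+h_i\,q\coth q\tau}{h_i+q\coth q\tau}-h_b,\qquad
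\omega\tau=\arctan\frac{\omega}{h_b}-\arctan\frac{\omega}{h_i}.
\end{equation}
Equality holds for the Hagedorn history with $n(\rho_i)=0$. If the history and \eqref{eq:cond} extend to arbitrarily high density, then
\begin{equation}\label{eq:floor}
\boxed{\;n(\rho_b)\ge n_H\equiv\frac1{\sigma_b}\left[q\coth(qt_b)-\frac32H_b\right],\qquad t_b=\frac{\arctan\sqrt w}{\omega},\;}
\end{equation}
and this bound is also attained by the Hagedorn history.
\end{theorem}

\begin{proof}
\emph{Equilibrium histories.} Since $T\ge T_b$, equation \eqref{eq:thermo} gives $s\le s_b+(\rho-\rho_b)/T_b=(\rho+p_b)/T_b$. Hence
\begin{equation}\label{eq:enthalpy}
\rho+p=Ts\le\frac{T}{T_b}(\rho+p_b),
\end{equation}
and \eqref{eq:cond} follows from \eqref{eq:mono}.

\emph{Comparison.} With $\xi$ as the clock, \eqref{eq:boltz} becomes
\begin{equation}\label{eq:nclock}
\frac{dn}{d\xi}=\frac{B(n)}{3H(\rho+p)},\qquad B(n)=\gamma\left(1-\frac{n^2}{n_\eq^2}\right)-3Hn .
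\end{equation}
Let $\nu\ge0$ be the solution in the Hagedorn history with $\nu(\rho_i)=0$, and let $B_H=\gamma_b-\sigma_b\nu^2-3H\nu$. Along that history $\dot\nu=B_H$, and
\[
\dot B_H=-(2\sigma_b\nu+3H)B_H-3\dot H\nu .
\]
Because $\dot H<0$ and $B_H$ starts at $\gamma_b>0$, it stays positive. In particular $\nu<n_\eq(T_b)$.

Now take the given history at the same $\rho$, and put $\lambda=\gamma(T)/\gamma_b\ge1$. Using $n_\eq(T)\ge n_\eq(T_b)$,
\[
B(\nu)\ge\lambda(\gamma_b-\sigma_b\nu^2)-3H\nu\ge\lambda B_H>0 .
\]
Together with \eqref{eq:cond} this gives
\[
\frac{B(\nu)}{3H(\rho+p)}\ge\frac{B_H}{3H(\rho+p_b)}=\frac{d\nu}{d\xi}.
\]
The comparison principle yields $n\ge\nu$.

\emph{The Hagedorn solution.} At constant pressure the Friedmann equations reduce to $\dot h=-h^2-\omega^2$. Thus $h=\omega\cot\omega t$, the barrier is reached at $t=t_b$, and the time elapsed since $\rho_i$ is $\tau$. Set $u=\sigma_b\nu+h$. Then
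\begin{equation}
\dot u=\kappa^2-\sigma_b^2\nu^2-2h\sigma_b\nu-h^2-\omega^2=q^2-u^2 .
\end{equation}
The expansion has dropped out. The solution with initial value $u=h_i$ is the logarithmic derivative of $\cosh qt'+(h_i/q)\sinh qt'$, where $t'$ is the elapsed time. At $t'=\tau$ this gives \eqref{eq:finite}. There is no pole for imaginary $q$, since $|q|\tau<\pi/2$.

Letting $h_i\to\infty$ gives \eqref{eq:floor}. It is attained by $\sigma_b\nu=q\coth qt-\omega\cot\omega t$, which is a nonnegative solution on all of $0<t\le t_b$.
\end{proof}

For a radiation-like plasma at the barrier, $w=1/3$, the floor depends only on $z=\sigma_bn_\eq(T_b)/H_b$:
\begin{equation}
\frac{n_H}{n_\eq(T_b)}=\frac1z\left[\sqrt{z^2-\tfrac34}\,\coth\left(\frac{\pi\sqrt{z^2-\frac34}}{3\sqrt3}\right)-\frac32\right].
\end{equation}
Two limits are useful. When reactions are fast, the floor is close to equilibrium. Indeed, for any $w\le1$,
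\begin{equation}\label{eq:simple}
n_H\ge n_\eq(T_b)-3H_b/\sigma_b .
\end{equation}
For $\kappa\ge\omega$ this follows from $q\coth qt_b\ge q\ge\kappa-\omega\ge\kappa-h_b$, and otherwise the right side is negative. When reactions are slow, expanding \eqref{eq:floor} in $\kappa^2$ at $w=1/3$ gives the freeze-in floor
\begin{equation}\label{eq:C}
n_H=C\,\frac{\gamma_b}{H_b}\left[1+O(z^2)\right],\qquad C=\frac{2\pi}{3\sqrt3}-1\simeq0.209 .
\end{equation}

The theorem does not require entropy conservation. Suppose a thermal plasma, with density $\rho_{\rm th}\ge\rho_b$ and any equilibrium equation of state, exchanges energy with a component $X$ that is gone by the time the barrier is reached. Let $\rho_X\ge0$ and $p_X\le0$, as for decaying matter. Applying \eqref{eq:enthalpy} to the plasma alone,
\[
\rho+p\le\frac T{T_b}(\rho_{\rm th}+p_b)+\rho_X\le\frac T{T_b}(\rho+p_b).
\]
So the same floor holds for any decay law and any amount of dilution. Direct decays into the relic add a positive source to \eqref{eq:boltz} and can only raise $n$.

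Even a stiff component lowers the floor only slightly. If one knows only that $p_X\le\rho_X$, the same estimate gives $\rho+p\le(T/T_b)(2\rho-\rho_b+p_b)$. The comparison step then goes through with $2\rho-\rho_b+p_b$ in place of $\rho+p_b$. The extremal history has $p_X=\rho_X$, with $X$ feeding the plasma at the rate $3H(\rho_b+p_b)$ that keeps it at $T_b$. For $w<1$ this history has $3H=\Omega\coth\Omega t$, where $\Omega^2=\frac92(1-w)H_b^2$.

Writing $\sigma_b\nu=\dot\psi/\psi$ turns \eqref{eq:boltz} into $\ddot\psi+\Omega\coth(\Omega t)\,\dot\psi=\kappa^2\psi$, which is Legendre's equation in $\cosh\Omega t$. The regular solution has $\nu\to0$ as $t\to0$. The difference of two nonnegative solutions of \eqref{eq:boltz} never grows, so this solution is the limit of those that start empty at $\rho_i\to\infty$. The optimal floor is therefore
\begin{equation}\label{eq:stiff}
n(\rho_b)\ge\frac1{\sigma_b}\,\frac{d}{dt}\ln P_\ell(\cosh\Omega t)\Big|_{\coth\Omega t=3H_b/\Omega},\qquad \ell(\ell+1)=\frac{\kappa^2}{\Omega^2},\quad \ell>0 .
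\end{equation}
For slow reactions the right side is $(\gamma_b/\Omega)\tanh(\Omega t/2)$. At $w=1/3$ this replaces $C$ by $1-\sqrt{2/3}\simeq0.184$.

Nothing so far is special to hadrons, and $T_b$ may be any temperature below which the history is known. It is worth comparing with the usual bound, which sets $n(\rho_b)=0$. Consider freeze-in with $m>3T_b/2$ and a fixed number of relativistic species below the barrier. Since $e^yK_1(y)$ decreases with $y$, equation \eqref{eq:GG} gives $\gamma(T)\le\gamma_b(T/T_b)e^{-2m(1/T-1/T_b)}$ for $T\le T_b$. The yield from an empty start is then
\[
Y_0=\int_0^{T_b}\frac{\gamma}{sH}\frac{dT}{T}\le\frac{\gamma_b}{s_bH_b}\int_1^\infty dv\,v^3e^{-2m(v-1)/T_b}\le\frac{\gamma_b}{s_bH_b}\,\frac1{2m/T_b-3}.
\]
Adding \eqref{eq:C}, we have in the freeze-in limit
\begin{equation}
Y_\now\ge\left[1+C\left(\frac{2m}{T_b}-3\right)\right]Y_0 .
\end{equation}
At $m=20T_b$ the factor is at least 8.7, or 7.7 if stiff components are allowed. Cosme, Costa, and Lebedev \cite{CCL} found a factor of about 10 in their model. Most of that enhancement is thus present in every history considered here.\footnote{The price is the hypothesis that the plasma was no colder than $T_b$ at earlier times. Strictly instantaneous reheating violates it, as does a temperature that rises to $T_b$ from below. If the hypothesis holds only up to a finite density, one should use \eqref{eq:finite}.}

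\section{Hotter equations of state: Mapping the whole territory}\label{sec:range}

It is natural to guess that a plasma that is hotter at each energy density leaves more relics. The guess is right for some cross sections and wrong for others.

\begin{theorem}\label{thm:order}
The following statements are equivalent.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $\sigma(T)/T$ is nonincreasing for $T\ge T_b$.
\item Whenever two equilibrium histories satisfy $T_1(\rho)\ge T_2(\rho)$ on $[\rho_b,\rho_i]$ and $Y_1(\rho_i)\ge Y_2(\rho_i)\ge0$, they satisfy $Y_1(\rho_b)\ge Y_2(\rho_b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In an equilibrium history $\dot s=-3Hs$ and $\dot\xi=3HTs$, so
\begin{equation}\label{eq:Yclock}
\frac{dY}{d\xi}=\frac1{3H}\left[\frac{\gamma(T)}{T}\,\frac1{s^2}-\frac{\sigma(T)}{T}\,Y^2\right].
\end{equation}
At equal $\rho$ the two histories have the same $H$, and $s_1\le s_2$ by \eqref{eq:thermo}. By \eqref{eq:mono}, the production term is at least as large in history 1. If (a) holds, the coefficient of the annihilation term is no larger in history 1. The comparison principle gives (b).

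Conversely, suppose $\sigma(T_1)/T_1>\sigma(T_2)/T_2$ for some $T_1>T_2\ge T_b$. Let the two histories have these constant temperatures above $\rho_b$. For a large enough common value of $Y$, the right side of \eqref{eq:Yclock} is strictly smaller in history 1 near $\rho_b$. Start both histories from that value, with $\rho_i$ close to $\rho_b$. Then $Y_1(\rho_b)<Y_2(\rho_b)$, so (b) fails.
\end{proof}

Condition (a) includes $s$-wave annihilation (constant $\sigma$), $p$-wave annihilation ($\sigma\propto T$), and their sum.

An upper edge requires a limit on how hot the plasma can be. Let $\rho_L(T)$ be the energy density of the light species that do not feel the strong force: photons, electrons, and neutrinos. I assume that everything else holds at least as much energy above the barrier as it did at the barrier. Then $T(\rho)\le T_*(\rho)$, where
\begin{equation}\label{eq:hot}
\rho_L(T_*)-\rho_L(T_b)=\rho-\rho_b .
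\end{equation}
I will call $T_*(\rho)$ the \emph{hot history}.

\begin{theorem}\label{thm:range}
Let $\sigma(T)/T$ be nonincreasing, and fix $\rho_i$. Consider all equilibrium histories with $T_b\le T(\rho)\le T_*(\rho)$, and all initial yields between zero and the equilibrium yield $Y_\eq=n_\eq/s$. The set of yields at the barrier is exactly the interval $[Y_-,Y_+]$. Here $s_bY_-$ is the density given by equality in \eqref{eq:finite}, and $Y_+$ is the yield of the hot history started in equilibrium.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:floor}. At $\rho_i$ the hot history has the largest $T$ and the smallest $s$, and hence the largest $Y_\eq$. Theorem \ref{thm:order} then gives the upper bound.

To fill the interval, take $T_\theta=(1-\theta)T_b+\theta T_*$ with $0\le\theta\le1$, and start from $\theta$ times the equilibrium yield of that history. The solution of \eqref{eq:Yclock} depends continuously on $\theta$, and at the barrier it runs from $Y_-$ to $Y_+$.
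\end{proof}

Each $T_\theta$ is nondecreasing in $\rho$, so requiring thermodynamic stability would not narrow the interval. Ignorance of a whole function has been reduced to one formula and one ordinary differential equation.

It remains to carry the result to the present. For $T_1\le T_b$, let
\begin{equation}
J(T_1)=\int_{t(T_1)}^{t_\now}\sigma s\,dt,\qquad Y_H=n_H/s_b .
\end{equation}
Both quantities depend only on physics at or below the barrier.

\begin{corollary}\label{cor:memory}
For all histories covered by \eqref{eq:floor}, and for any cross section,
\begin{equation}\label{eq:memory}
\frac1{Y_\now}\le J(T_b)+\frac1{Y_H},\qquad
\left|\frac1{Y_{1,\now}}-\frac1{Y_{2,\now}}\right|\le\frac1{Y_H},
\end{equation}
where the second inequality compares any two such histories. Also, if $Y_\eq\le y$ at all temperatures below $T_1$, then with no assumption about earlier times
\begin{equation}\label{eq:ceiling}
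Y_\now\le y\coth\big[yJ(T_1)\big].
\end{equation}
\end{corollary}

\begin{proof}
Below the barrier, $R=1/Y$ obeys $\dot R=\sigma s(1-Y_\eq^2R^2)$, and Theorem \ref{thm:floor} gives $0<R\le1/Y_H$ at the barrier. Integrating $\dot R\le\sigma s$ gives the first inequality. The difference $D=R_1-R_2$ obeys $\dot D=-\sigma sY_\eq^2(R_1+R_2)D$, so $|D|$ cannot grow. This gives the second.

Finally, with $j=\int\sigma s\,dt$ measured from $T_1$, we have $dY/dj\le y^2-Y^2$. The function $y\coth yj$ solves the corresponding equation and is infinite at $j=0$, so it bounds $Y$.
\end{proof}

The second inequality in \eqref{eq:memory} is the promised criterion. \emph{If one history gives $Y_\now=\epsilon Y_H$, then its ratio to the result of any other lies between $1-\epsilon$ and $1+\epsilon$.} One calculation, in whichever picture is convenient, is enough to certify the answer in all of them.

\section{The heavy neutrino: What could have been known in 1974}\label{sec:LW}

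I now put the barrier where Weinberg put it, at $T_b=10^{12}\,{\rm K}=86.17$\,MeV. In this section masses and temperatures are in GeV unless marked otherwise. The model is of the Lee--Weinberg type \cite{LW}:
\begin{enumerate}[noitemsep]
\item The relic is a Dirac neutrino with $g=2$ and constant $\sigma=14G_F^2m^2/2\pi$, so that $M\sigma=3.70\times10^9m^2$.
\item Below the barrier the plasma is an ideal gas of photons, electrons, two light neutrinos, muons, and pions.
\item The present density of neutrinos plus antineutrinos may not exceed $2\times10^{-29}$\,g\,cm$^{-3}$. A 2.7\,K background corresponds to $s_\now=2353$\,cm$^{-3}$, so the limit is $mY_\now\le2.38\times10^{-9}$.
\end{enumerate}

Crude bounds on the plasma will suffice. Between 2\,MeV and $T_b$ the effective numbers of degrees of freedom in $\rho$ and $s$ lie between 8.9 and 15.5. With $x=m/T$, it follows that
\begin{equation}\label{eq:inputs}
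0.0149\,x^2K_2(x)\le Y_\eq\le0.026\,x^2K_2(x),\qquad s/H\ge0.597\,MT .
\end{equation}
Below 2\,MeV, $Y_\eq$ is far smaller than any value of $y$ used here. The function $x^2K_2(x)$ is decreasing, and it lies between $1$ and $1+15/(8x)+105/(128x^2)$ times $\sqrt{\pi/2}\,x^{3/2}e^{-x}$.

To bound $J$ from above, write $J=\sigma\int ds/3H$. At a given entropy density, the energy density is at least that of 15.5 massless degrees of freedom at a common temperature. The integral is therefore at most $\sqrt{15.5\pi/45}\,M\sigma T_1$. To bound $J$ from below, keep only $T\ge2$\,MeV, write $J\ge\sigma\int d\rho/(3HT)$, and use $T\le(30\rho/8.9\pi^2)^{1/4}$. This gives at least $\sqrt{8.9\pi/45}\,M\sigma(T_1-0.00201)$. Numerically,
\begin{equation}\label{eq:J}
2.91\times10^9\,m^2(T_1-0.00201)\le J(T_1)\le3.86\times10^9\,m^2T_1 .
\end{equation}

Four conclusions follow. The first and third hold for every history covered by \eqref{eq:floor}, and the second holds for any history at all.

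\begin{enumerate}
\item \emph{Every mass from 0.3 to 1.2\,GeV is excluded.} In this range $x\le13.93$ at the barrier, so $Y_\eq\ge8.6\times10^{-7}$ and $3H_b/(\sigma s_b)\le1.8\times10^{-7}$. By \eqref{eq:simple}, $Y_H\ge6.8\times10^{-7}$. Equations \eqref{eq:memory} and \eqref{eq:J} give
\[
\frac1{mY_\now}\le3.33\times10^8\,m+\frac{1.5\times10^6}{m}\le4.01\times10^8 .
\]
Hence $mY_\now\ge2.49\times10^{-9}$, which is above the limit.

\item \emph{Every mass of 2\,GeV or more is allowed.} Use \eqref{eq:ceiling} at $T_1=T_b$. Its right side decreases with $J$, so $J$ may be replaced by its lower bound $J_-=2.44\times10^8m^2$. Since $\coth a\le1/a+a/3$,
\[
mY_\now\le\frac m{J_-}+\frac{my^2J_-}{3},\qquad y=0.026\,x^2K_2(x),\quad x=m/T_b .
\]
Both terms decrease with $m$ for $m\ge2$. At $m=2$ we have $y\le3.4\times10^{-10}$, and the sum is at most $2.13\times10^{-9}$.

\item \emph{At 1.2\,GeV the barrier affects the abundance by less than one percent.} Take $T_1=m/22$. Then $y\le1.03\times10^{-9}$ and $J\ge2.2\times10^8$, so \eqref{eq:ceiling} gives $Y_\now\le y+1/J\le5.6\times10^{-9}$. Thus $\epsilon=Y_\now/Y_H<0.01$.

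\item \emph{At 10\,GeV the abundance is undetermined by more than 37 orders of magnitude.} The Hagedorn history arrives at the barrier below equilibrium. Afterward $Y$ cannot exceed the largest value of $Y_\eq$, and $x\ge116$ gives $Y_\now<2\times10^{-49}$.

The hot history has the energy and entropy of the same ideal gas with the muons and pions left at $T_b$. So \eqref{eq:inputs} and the upper bound in \eqref{eq:J} continue to hold for it above $T_b$. Apply \eqref{eq:simple} and \eqref{eq:memory} to this history with the barrier moved to 1\,GeV. There $Y_H\ge2.6\times10^{-5}$ and $J\le3.86\times10^{11}$, so $Y_\now>2.5\times10^{-12}$.
\end{enumerate}

The critical mass therefore lies between 1.2 and 2\,GeV, consistent with the value of about 2\,GeV found in 1977. The excluded interval was obtained without choosing between quarks and a limiting temperature. For a particle only five times heavier than the top of this bracket, that choice decides the answer.

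\section{Conclusions}\label{sec:conclusion}

\begin{flushright}
\emph{It is not down in any map; true places never are.}\\
Herman Melville, \emph{Moby-Dick}
\end{flushright}

The equation of state behind the barrier enters the relic problem in an orderly way. The Hagedorn Universe gives the least abundance for every cross section, and that abundance is \eqref{eq:floor}. For $s$-wave and $p$-wave annihilation the hot history gives the greatest, and every value in between occurs. A prediction is insensitive to the barrier whenever the present yield is small compared with $Y_H$.

This changes the answer to Kolb's question of timing. The barrier did wall out heavy relics, and no better argument could have recovered their abundances, because the extreme cases are realized by admissible equations of state. For them his explanation is confirmed in a precise form. But the barrier did not wall out the heavy-neutrino bound, the calculation from which the cold dark matter prototype descends. Given the cross section, that bound follows from thermodynamics and the plasma below $10^{12}$\,K. Whatever delayed it until 1977, knowledge of the equation of state was not a prerequisite. This is a statement about what could be deduced. It does not show what physicists of the time believed could be deduced.

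The published record also suggests that dedicated meetings came sooner than 1984:
\begin{enumerate}[noitemsep]
\item A workshop on unified theories and the baryon number of the Universe met at KEK in 1979 \cite{KEK}.
\item By 1981 the Institute for Theoretical Physics in Santa Barbara had devoted a six-month program and a one-week workshop to cosmology and particle physics \cite{ITP}.
\item The three-week Nuffield workshop met in Cambridge in 1982 \cite{Nuffield}.
\item The first ESO--CERN symposium met in 1983 \cite{ESO}.
\end{enumerate}
These meetings are well known, and they take nothing from the breadth of \emph{Inner Space/Outer Space}. They favor Turner's date of 1979 for the birth of the field \cite{Turner}, which he ties to baryogenesis, a subject that lies far behind the barrier. The wider institutional history is told by Bonolis \cite{Bonolis}.

Some territory remains unmapped. All of the results rest on the integrated rate equation \eqref{eq:boltz}, and so on kinetic equilibrium whenever annihilation matters. When $\sigma/T$ increases with temperature, as for $d$-wave annihilation or below a resonance, the floor still holds, but I have not found the exact upper edge.

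\end{document}
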